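# Sharp convergence rates for stochastic Euler schemes with totally dissipative barycenter

Claude

*Autonomous unpublished manuscript*

**Abstract.** Cavagnari, Savaré and Sodini proved that the path laws of the stochastic Euler scheme converge when the barycenter of the driving field is totally dissipative. Their theorem gives no rate, and it assumes uniform stability and "approximate solvability". We remove approximate solvability and weaken stability to vanishing quadratic variation. Under their stability bound we prove the rate $\tau^{1/4}$ and show that it is optimal, although the time marginals converge at rate $\tau^{1/2}$. More generally, for velocities bounded in $L^p$ the optimal exponent is $(p-1)/(3p-2)$.

## 1. Background and results

Let $H$ be a separable Hilbert space and $T>0$. We write $\|\cdot\|_p$ for the $L^p$ norm of a random variable and $|\gamma|_\infty=\sup_{[0,T]}|\gamma(t)|$. The quadratic Wasserstein distance over $C([0,T];H)$ is denoted by $W_{2,\infty}$.

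A *multivalued probability vector field* (MPVF) is a nonempty set $F\subset\mathcal P_2(H\times H)$. Its domain $D(F)$ is the set of its first marginals, and its barycenter is
$$\operatorname{bar}F=\{\operatorname{law}(X,\mathbb E[V|X]):\operatorname{law}(X,V)\in F\}.$$
An MPVF $G$ is *totally $\lambda$-dissipative* if
$$\mathbb E\langle V-V',X-X'\rangle\le\lambda\,\mathbb E|X-X'|^2\quad\text{whenever }\operatorname{law}(X,V),\ \operatorname{law}(X',V')\in G. \tag{1}$$
A maximal such $G$ generates a particle flow from every $\mu\in\overline{D(G)}$ (Section 2). We denote its path law by $\eta_\mu$.

The stochastic Euler scheme for $F$ is a Markov chain $X^{n+1}=X^n+\tau V^n$ with $\operatorname{law}(X^n,V^n)\in F$, interpolated affinely.

### Previous results

The strongest path-space result I know in this generality is [1, Theorems 5.9 and 5.10]. Let $\operatorname{bar}F$ be totally $\lambda$-dissipative, with maximal extension $G$. Consider schemes whose steps tend to zero and whose initial laws tend to $\mu\in D(F)$. Then their path laws converge to $\eta_\mu$ in $W_{2,\infty}$, under two hypotheses:

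* **Stability:** $\|V^n\|_2\le L$ uniformly.
* **Approximate solvability:** $\mu$ is a limit of finitely supported measures in $D(F)$ from which the scheme can be solved for all small steps, with a common stability bound.

The proof uses compactness and gives no rate.

The same paper bounds the distance between two schemes *with the same step* by $C(W_2^{1/2}+\tau^{1/4})$, where $W_2$ is the distance between their initial laws [1, Theorem 5.7]. It bounds the distance between two flows by $CW_2^{1/2}$ [1, Proposition 4.3]. It proves no lower bounds.

For time marginals, the rate $\tau^{1/2}$ is proved in [2]. For operators that do not depend on the law, narrow convergence of paths is studied in [5]. The recent metric theory [6] treats implicit schemes and, in Wasserstein space, concerns curves of marginals.

### New results

We allow variable steps and non-Markovian noise. Fix a grid $0=t_0<\dots<t_N=T$ with steps $h_n=t_{n+1}-t_n$ and mesh $\tau=\max h_n$. An *Euler process for $G$* is a square-integrable sequence $(X^n)$, adapted to a filtration $(\mathcal F_n)$, such that
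$$X^{n+1}=X^n+h_nV^n,\qquad \operatorname{law}(X^n,U^n)\in G,\quad\text{where }U^n=\mathbb E[V^n|\mathcal F_n].$$
Its affine interpolation is $X_t$, and its expected quadratic variation is
$$Q=\sum_n h_n^2\|V^n\|_2^2.$$
Every scheme in [1] is an Euler process for any $G\supset\operatorname{bar}F$, once its last step is truncated at $T$. Put
$$\theta_p=\frac{p-1}{3p-2}\quad(2\le p\le\infty),\qquad \theta_2=\frac14,\quad\theta_\infty=\frac13 .$$
Throughout, $C$ depends only on $T$ and $\lambda_+$.

**Theorem 1 (convergence and rates).** Let $G$ be maximal totally $\lambda$-dissipative. Let $\eta_j$ be the path laws of Euler processes for $G$ with meshes $\tau_j\to0$ and initial laws $\mu_j\to\mu$ in $\mathcal P_2(H)$.

**(a)** If $Q_j\to0$, then $W_{2,\infty}(\eta_j,\eta_\mu)\to0$.

**(b)** Suppose that $\|V_j^n\|_p\le L$ for all $j,n$, for some $p\in[2,\infty]$. Put $r_j=W_2(\mu_j,\mu)+L\sqrt{\tau_j}$. Then, for every $j$,
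$$W_{2,\infty}(\eta_j,\eta_\mu)\le C\big(r_j+L^{1-2\theta_p}r_j^{2\theta_p}\big).$$
In particular, the error is at most $CL\tau_j^{\theta_p}$ when $\mu_j=\mu$.

**(c)** Under the hypothesis of (b), the error is at most $C\sqrt K\,r_j$ if $\mu$ is supported on $K$ points. It is at most $C(r_j+\ell^{1/3}r_j^{2/3})$ if $H=\mathbb R$ and $\mu$ is supported in an interval of length $\ell$.

Part (a) contains [1, Theorem 5.9]. It needs neither approximate solvability nor $\mu\in D(F)$, and it allows stability bounds $L_j=o(\tau_j^{-1/2})$.

This cannot be relaxed to $O(\tau_j^{-1/2})$. For the zero field, independent centered velocities $\pm\tau^{-1/2}$ produce Brownian motion in the limit. With velocities $\pm1$, the same example shows that the rate $\tau^{1/2}$ for finitely supported data is optimal.

The other exponents are optimal as well.

**Theorem 2 (sharpness).** Let $T=1$ and $p\in[2,\infty]$. Write $\eta^\tau$ for the path law of the stochastic Euler scheme with step $\tau$ started from $\mu$. There is $c>0$ for which the following examples exist, in (a) and (c) for every sufficiently small $\tau=1/N$. Every velocity of every field below has $L^p$ norm at most $3$.

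**(a)** On $\mathbb R^6$ there are a continuous, single-valued, everywhere defined $F$ with totally $0$-dissipative barycenter, and measures $\mu,\mu'$ supported in the closed unit ball, such that
$$W_{2,\infty}(\eta^\tau,\eta_\mu)\ge c\tau^{\theta_p},\qquad W_{2,\infty}(\eta_{\mu'},\eta_\mu)\ge c\tau^{\theta_p},\qquad W_2(\mu',\mu)\le\sqrt\tau .$$

**(b)** Let $\rho(\tau)>0$ tend to $0$ as $\tau\to0$. On $\ell^2$ there are one fixed field $F$ with the same properties and one compactly supported $\mu$ such that
$$\limsup_{\tau\to0}\frac{W_{2,\infty}(\eta^\tau,\eta_\mu)}{\rho(\tau)\,\tau^{\theta_p}}=\infty .$$

**(c)** On $\mathbb R$, with $\lambda=1$, there are an MPVF and a scheme with error at least $c\tau^{\theta_p}$. There is also an example with $\operatorname{supp}\mu\subset[0,6]$, velocities bounded by $2$, and error at least $c\tau^{1/3}$.

The fields in (a) and (b) satisfy all the hypotheses of [1, Theorem 5.9]. Hence **$1/4$ is the exact order of convergence in that theorem**. Part (a) also shows that the exponent of $W_2(\mu_j,\mu)$ in Theorem 1(b) is optimal.

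One refinement is not settled here. For $p<\infty$ and supports confined to a fixed ball of $\mathbb R^d$ with $2\le d\le5$, the optimal exponent lies in $[\theta_p,1/3]$, but I do not determine it.

## 2. Facts used

For an MPVF $G$, let $B_G$ be the set of pairs in $L^2(0,1;H)^2$ whose law belongs to $G$. An operator of this form is called *law invariant*. We use the classical theory of maximal dissipative operators [7] and the following results from [3, 4]. Fact (B) is also summarized in [1, Section 4].

**(A)** $G$ is maximal totally $\lambda$-dissipative if and only if $B_G$ is maximal $\lambda$-dissipative. Every law-invariant dissipative operator has a law-invariant maximal dissipative extension whose domain lies in the closed convex hull of the original domain. An everywhere defined law-invariant Lipschitz operator has the form $X\mapsto b(X,\operatorname{law}X)$.

**(B)** Let $G$ be maximal. The semigroup of $B_G$ is $e^{\lambda t}$-Lipschitz in $L^2$ and has the form
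$$Y_t=s_t(Y_0,\mu),\qquad\mu=\operatorname{law}Y_0\in\overline{D(G)},$$
where $s_t(\cdot,\mu)$ is $e^{\lambda t}$-Lipschitz on $\operatorname{supp}\mu$. The function
$$|G|(\mu)=\inf\{\|V\|_2:\operatorname{law}(X,V)\in G,\ X\sim\mu\}\in[0,\infty]$$
is lower semicontinuous. If $\mu\in D(G)$, then $Y$ is the unique Lipschitz curve in $L^2$ starting from $Y_0$ with $\operatorname{law}(Y_t,\dot Y_t)\in G$ for a.e. $t$. Moreover $\|\dot Y_t\|_2\le e^{\lambda_+t}|G|(\mu)$.

The statements in (B) depend only on joint laws, so we use them on any probability space.

For $x\in\operatorname{supp}\mu$ and $r>0$, averaging over the ball $B_r(x)$ gives
$$|s_t(x,\mu)-s_{t'}(x,\mu)|\le2e^{\lambda_+T}r+\mu(B_r(x))^{-1/2}\|Y_t-Y_{t'}\|_2 .$$
Thus $\mathsf s_\mu(x)=(s_t(x,\mu))_{t\le T}$ is a continuous path, even if $\mu\notin D(G)$. The map $\mathsf s_\mu:\operatorname{supp}\mu\to C([0,T];H)$ is $e^{\lambda_+T}$-Lipschitz. We set $\eta_\mu=(\mathsf s_\mu)_\sharp\mu$, which agrees with the definition in [1] when $\mu\in D(G)$.

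## 3. Proof of Theorem 1

We prove a non-asymptotic strong estimate, which also contains [1, Theorem 5.10]. Define the quantization error
$$q_K(\mu)=\inf_{\#A\le K}\|\operatorname{dist}(\cdot,A)\|_{L^2(\mu)}.$$
It tends to zero as $K\to\infty$, because finitely supported measures are dense in $\mathcal P_2(H)$.

**Proposition 3.** Let $X$ be an Euler process for a maximal $G$. Let $Y_0$ be a random variable on the same space with law $\mu\in\overline{D(G)}$, and let $Y=\mathsf s_\mu(Y_0)$. Put $d_0=\|X^0-Y_0\|_2$ and
$$\varepsilon=d_0+\sqrt Q+\inf_{\nu\in D(G)}\big(W_2(\mu,\nu)+\sqrt\tau\,|G|(\nu)\big).$$
Then, for every $K\ge1$,
$$\big\||X-Y|_\infty\big\|_2\le C\big(q_K(\mu)+\sqrt K\,\varepsilon\big). \tag{2}$$
If $\|V^n\|_p\le L$ for all $n$ and $\|Y_t-Y_s\|_p\le L|t-s|$ for all $s,t$, then
$$\big\||X-Y|_\infty\big\|_2\le C\big(d_0+L^{1-2\theta_p}\varepsilon^{2\theta_p}\big). \tag{3}$$

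*Proof.* We write $\lambda$ for $\lambda_+$. Enlarge the space by an independent uniform variable and include it in $\mathcal F_0$.

We can then choose an $\mathcal F_0$-measurable $\tilde Y_0$ such that $(X^0,\tilde Y_0)$ has the same law as $(X^0,Y_0)$. Since $\|\tilde Y_0-Y_0\|_2\le2d_0$, replacing $Y_0$ by $\tilde Y_0$ changes the error by at most $2e^{\lambda T}d_0$. So we may assume that $Y_0$ is $\mathcal F_0$-measurable.

**Step 1: fixed times.** Let $\nu\in D(G)$. After another such enlargement, choose an $\mathcal F_0$-measurable $Z_0\sim\nu$ optimally coupled with $Y_0$. Let $Z=\mathsf s_\nu(Z_0)$.

Since $X^n-Z_t$ is $\mathcal F_n$-measurable, for a.e. $t\in(t_n,t_{n+1})$ we have
$$\begin{aligned}
\frac12\frac d{dt}\|X_t-Z_t\|_2^2
&=\mathbb E\langle U^n-\dot Z_t,X^n-Z_t\rangle+(t-t_n)\,\mathbb E\langle V^n-\dot Z_t,V^n\rangle\\
&\le2\lambda\|X_t-Z_t\|_2^2+Ch_n\big(\|V^n\|_2^2+|G|(\nu)^2\big).
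\end{aligned}$$
Here we used (1), (B) and $\|X_t-X^n\|_2\le h_n\|V^n\|_2$. Apply Gronwall's lemma, use $\|Z_t-Y_t\|_2\le e^{\lambda T}W_2(\mu,\nu)$, and optimize over $\nu$. This gives
$$\sup_{t\le T}\|X_t-Y_t\|_2\le C\varepsilon. \tag{4}$$

**Step 2: pointwise dissipativity.** Every $\Phi\in G$ satisfies (cf. [3])
$$\langle v-v',x-x'\rangle\le\lambda|x-x'|^2\qquad\Phi\otimes\Phi\text{-a.e.} \tag{5}$$
To see this, let $E$ be the symmetric set where the inequality fails. The two marginals of $1_E\,\Phi\otimes\Phi$ coincide and are at most $\Phi$. Placing the remaining mass on the diagonal gives a coupling of $\Phi$ with itself. Applying (1) to this coupling shows that $E$ is null.

**Step 3: two copies of the scheme.** Let $\Omega_1,\dots,\Omega_K$ be an $\mathcal F_0$-measurable partition into sets of positive probability. Let $\Pi$ be conditional expectation given this partition. On $\Omega\times\Omega$ define
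$$\tilde{\mathbb P}=\sum_k\mathbb P(\Omega_k)^{-1}\,\mathbb P|_{\Omega_k}\otimes\mathbb P|_{\Omega_k}.$$
Both marginals are $\mathbb P$. Primes denote functions of the second coordinate. Put
$$D_n=X^n-X'^n,\qquad D_*=\max_n|D_n|,\qquad\zeta_n=(V^n-U^n)-(V'^n-U'^n).$$

The density of $\tilde{\mathbb P}$ with respect to $\mathbb P\otimes\mathbb P$ is bounded and $\mathcal F_0\otimes\mathcal F_0$-measurable. Hence $\tilde{\mathbb E}[\zeta_n|\mathcal F_n\otimes\mathcal F_n]=0$. By (5), we also have $\langle D_n,U^n-U'^n\rangle\le\lambda|D_n|^2$ almost surely. Expanding the square gives
$$e^{-2\lambda t_{n+1}}|D_{n+1}|^2\le e^{-2\lambda t_n}|D_n|^2+2e^{-2\lambda t_{n+1}}h_n\langle D_n,\zeta_n\rangle+h_n^2|V^n-V'^n|^2 .$$

The middle terms are the increments of a martingale $M$ with $M_0=0$. Davis' inequality [8] states that $\tilde{\mathbb E}\max_n|M_n|\le C\,\tilde{\mathbb E}(\sum_n|M_{n+1}-M_n|^2)^{1/2}$. Therefore
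$$\tilde{\mathbb E}\max_n|M_n|\le C\,\tilde{\mathbb E}\Big[D_*\Big(\sum_n h_n^2|\zeta_n|^2\Big)^{1/2}\Big]\le C(\tilde{\mathbb E}D_*^2)^{1/2}\sqrt Q .$$
Summing over $n$, taking the maximum and using Young's inequality, we obtain
$$\tilde{\mathbb E}D_*^2\le C(\tilde{\mathbb E}|D_0|^2+Q).$$

Now $\tilde{\mathbb E}|D_0|^2=2\|X^0-\Pi X^0\|_2^2$. Also, $X_t-\Pi X_t$ is the conditional expectation of $X_t-X'_t$ given the first coordinate. Jensen's inequality yields
$$\big\||X-\Pi X|_\infty\big\|_2\le C\big(\|X^0-\Pi X^0\|_2+\sqrt Q\big)\le C\big(\|Y_0-\Pi Y_0\|_2+\varepsilon\big). \tag{6}$$

**Step 4: proof of (2).** Since $\mathsf s_\mu$ is Lipschitz, the same use of Jensen's inequality gives
$$\big\||Y-\Pi Y|_\infty\big\|_2\le C\|Y_0-\Pi Y_0\|_2 .$$
On $\Omega_k$, estimate (4) gives $|\Pi(X_t-Y_t)|^2\le C\varepsilon^2/\mathbb P(\Omega_k)$ for every $t$. Hence
$$\big\||\Pi X-\Pi Y|_\infty\big\|_2\le C\sqrt K\,\varepsilon .$$
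Given $A\subset H$ with $\#A\le K$, partition $\Omega$ according to the point of $A$ nearest to $Y_0$, and discard null cells. Then $\|Y_0-\Pi Y_0\|_2\le\|\operatorname{dist}(Y_0,A)\|_2$. Adding (6) and the last two displays proves (2).

**Step 5: proof of (3).** For $p=2$ this is the interpolation argument of [1, Theorem 5.7].

The paths of $\Delta=X-Y$ are almost surely absolutely continuous. Moreover $\|\dot\Delta_t\|_p\le2L$ for a.e. $t$, because $L^p$ balls are closed in $L^2$. With $\beta=3-2/p\in[2,3]$, the chain rule gives
$$|\Delta|_\infty\le|\Delta_0|+J^{1/\beta},\qquad J=\beta\int_0^T|\Delta_t|^{\beta-1}|\dot\Delta_t|\,dt .$$
The conjugate exponent $p'$ satisfies $(\beta-1)p'=2$. So Hölder's inequality and (4) give $\mathbb EJ\le CL\varepsilon^{\beta-1}$. Finally, $\|J^{1/\beta}\|_2\le(\mathbb EJ)^{1/\beta}$ and $(\beta-1)/\beta=2\theta_p$. ∎

*Proof of Theorem 1.* Since $\mu_j\in D(G)$, we have $\mu\in\overline{D(G)}$. For each $j$, couple $Y_0\sim\mu$ optimally with $X_j^0$.

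(a) Here $\varepsilon_j\to0$. In (2), let $j\to\infty$ and then $K\to\infty$.

(b) We have $Q_j\le TL^2\tau_j$ and $|G|(\mu_j)\le L$. Lower semicontinuity gives $|G|(\mu)\le L$, so $\varepsilon_j\le Cr_j$. By (a) and the portmanteau theorem, the bound $\|X_{j,t}-X_{j,s}\|_p\le L|t-s|$ passes to $Y$. Now apply (3).

(c) In the first case $q_K(\mu)=0$. In the second, $q_K(\mu)\le\ell/K$, and we take $K=\lceil(\ell/r_j)^{2/3}\rceil$ in (2). ∎

## 4. Proof of Theorem 2

We construct a narrow front that travels through the particles at slightly different speeds in the scheme and in the flow. At any fixed time few particles have a large error, but half of them have one at some time.

Two classical ideas are used. One is the comparison of a shift with its Poisson average, familiar from Chernoff's $\sqrt n$ lemma. The other is a snowflake embedding in the spirit of Assouad.

To obtain lower bounds valid for all couplings, we use the following observation. If $\gamma(0),x\in\operatorname{supp}\mu$, then $|\gamma(0)-x|\le|\gamma-\mathsf s_\mu(x)|_\infty$, and so
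$$|\gamma-\mathsf s_\mu(\gamma(0))|_\infty\le(1+e^{\lambda_+T})\,|\gamma-\mathsf s_\mu(x)|_\infty . \tag{7}$$
It therefore suffices to compare each path with the exact path from the same starting point.

Let $\tau=1/N$, let $I$ be uniform on $\{1,\dots,N\}$, and let $\xi,\xi_0,\xi_1,\dots$ be independent fair signs, independent of $I$. Norms and inner products of vectors $z\in\mathbb R^N$ are those of the random variables $z_I$.

### 4.1 A travelling front

Write $\theta=\theta_p\in[1/4,1/3]$ and set
$$m=\lceil N^{2\theta}\rceil,\qquad c_0=\frac1{2304},\qquad\delta=c_0N^{-\theta},\qquad a=\frac{6m}N .$$
Take $N$ large enough that $a\le1/4$. For integers $k\ge0$ define
$$z_i^{[k]}=\delta\min\Big\{1,\Big(1+\frac{k-i}m\Big)_+\Big\},\qquad Sz=(\delta,z_1,\dots,z_{N-1}),\qquad A=N(S-\mathrm{Id}).$$
The map $S$ is affine and nonexpansive, and $Sz^{[k]}=z^{[k+1]}$. Let $\mathcal K$ be the convex hull of the $z^{[k]}$. It is compact, since $z^{[k]}$ is independent of $k$ for $k\ge N$.

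The vector $Az^{[k]}$ equals $N\delta/m$ on at most $m$ indices and vanishes elsewhere. By convexity, every $z\in\mathcal K$ satisfies
$$\begin{gathered}
0\le z_i\le\delta,\qquad|z_i-z_j|\le\delta\min\{1,|i-j|/m\},\\
Az\ge0,\qquad\|Az\|_1\le\delta,\qquad\|Az\|_p\le\delta(N/m)^{1-1/p}\le c_0 .
\end{gathered} \tag{8}$$
The last inequality uses $(1-2\theta)(1-1/p)=\theta$.

We use two speeds, $A_0=(1-a)A$ and $A_1=A$. For $z,z'\in\mathcal K$ and $\sigma,\sigma'\in\{0,1\}$, put $u=A_\sigma z$ and $u'=A_{\sigma'}z'$. We claim that
$$\langle u-u',z-z'\rangle+\frac\tau2\|u-u'\|_2^2\le\frac\tau2|\sigma-\sigma'|. \tag{9}$$
If $\sigma=\sigma'$, this says that $\mathrm{Id}+\tau A_\sigma$ is nonexpansive, which holds because it is a convex combination of $\mathrm{Id}$ and $S$.

If $(\sigma,\sigma')=(1,0)$, write $u-u'=(1-a)(Az-Az')+aAz$. The first term of (9) is then at most $a\delta^2\le12c_0^2\tau$, and the second is at most $2c_0^2\tau$. The remaining case is symmetric, so (9) holds.

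The solution of $\dot y=A_0y$ with $y(0)=z^{[0]}$ is
$$y(t)=\mathbb E\,z^{[P]}\in\mathcal K,\qquad P\sim\operatorname{Poisson}((1-a)Nt).$$
We compare it with the recursion
$$z^0=z^{[0]},\qquad z^1=z^0+\tau A_0z^0,\qquad z^{n+1}=z^n+\tau A_1z^n\quad(n\ge1). \tag{10}$$
For $n\ge1$ this gives $z^n=az^{[n-1]}+(1-a)z^{[n]}$.

Let $N/2\le n\le N$ and $t=n\tau$. Then $z^n_{n-1}=\delta$, whereas $z^{[P]}_{n-1}=0$ unless $P\ge n-m$. Since $\mathbb EP\le n-3m$ and $\operatorname{Var}P\le N\le m^2$, Chebyshev's inequality gives
$$z^n_{n-1}-y_{n-1}(n\tau)\ge\tfrac34\delta\qquad(N/2\le n\le N). \tag{11}$$

### 4.2 Placing the particles on a sphere

Total dissipativity must also hold for couplings that relabel the particles. The next lemma handles these.

**Lemma 4.** There are unit vectors $\mathbf c_1,\dots,\mathbf c_N\in\mathbb R^5$ such that
$$\langle\mathbf c_i,(1-z_j)\mathbf c_j\rangle\le1-z_i\qquad\text{for all }z\in\mathcal K\text{ and all }i,j. \tag{12}$$

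*Proof.* Fix a bijection $\pi:\{0,\dots,15\}\to\{0,1\}^4$. For $s\in[0,1)$ with base-16 digits $d_l$, put
$$\kappa(s)=\sum_{l\ge1}4^{-l}\pi(d_l)\in[0,\tfrac13]^4.$$
If the expansions of $s$ and $s'$ first differ in place $l$, then $|s-s'|\le16^{1-l}$ and
$$|\kappa(s)-\kappa(s')|\ge\tfrac23\,4^{-l}\ge\tfrac16|s-s'|^{1/2}.$$

Let $J=\lceil(N/m)^{1/4}\rceil$. Choose distinct points $g_q\in\{0,\dots,J-1\}^4$ for the integers $0\le q<N/m$. Writing $i-1=qm+r$ with $0\le r<m$, set
$$w_i=\frac{g_q+\kappa(r/m)}{2J}\in[0,\tfrac12]^4,\qquad\mathbf c_i=\big(w_i,\sqrt{1-|w_i|^2}\big).$$
Points $w_i$ with different $q$ are at distance at least $1/(3J)$. Also $J^2\le4N^{1/2-\theta}\le4N^\theta$. By (8),
$$|\mathbf c_i-\mathbf c_j|^2\ge\frac{\min\{1,|i-j|/m\}}{144J^2}\ge4|z_i-z_j| .$$
Since $z_j\le1/2$, the left side of (12) satisfies
$$(1-z_j)\big(1-\tfrac12|\mathbf c_i-\mathbf c_j|^2\big)\le1-z_j-|z_i-z_j|\le1-z_i .\qquad∎$$

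### 4.3 Proof of (a)

For $z\in\mathcal K$ and $\sigma\in\{0,1\}$, define random variables in $\mathbb R^5\times\mathbb R$ by
$$\Xi_{z,\sigma}=\big((1-z_I)\mathbf c_I,\ \sigma\tau\xi\big),\qquad U_{z,\sigma}=\big(-(A_\sigma z)_I\,\mathbf c_I,\ -\sigma\xi\big).$$

**The laws of $(\Xi_{z,\sigma}+\frac\tau2U_{z,\sigma},\,U_{z,\sigma})$ form a totally $0$-dissipative set.** By gluing, any coupling of two such laws comes from a coupling of $(I,\xi)$ with a copy $(I',\xi')$. Put $u=A_\sigma z$ and $\tilde z=z+\frac\tau2u\in\mathcal K$, and define $u',\tilde z'$ likewise.

By (12) and $u,u'\ge0$, the first five coordinates contribute to the left side of (1) at most
$$\mathbb E\big[u_I(\tilde z_I-\tilde z'_I)+u'_{I'}(\tilde z'_{I'}-\tilde z_{I'})\big]=\langle u-u',\tilde z-\tilde z'\rangle\le\frac\tau2|\sigma-\sigma'|,$$
where the last step is (9). The sixth coordinate contributes
$$-\frac\tau2\,\mathbb E(\sigma\xi-\sigma'\xi')^2\le-\frac\tau2|\sigma-\sigma'|.$$
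The sum is nonpositive, as claimed.

**The field.** Apply (A) to the inverse of the associated operator, and invert again. This gives a law-invariant maximal dissipative extension $\tilde B$ whose range lies in the closed convex set $\{\|V\|_p\le2\}$. Its Yosida approximation
$$B=\{(X-\tfrac\tau2V,\,V):(X,V)\in\tilde B\}$$
is everywhere defined, single-valued, Lipschitz, maximal dissipative and law invariant. By construction, $B\,\Xi_{z,\sigma}=U_{z,\sigma}$.

Write $BX=b(X,\operatorname{law}X)$ and define
$$F[\nu]=\operatorname{law}\big(X,\ b(X,\nu)+\xi e_6\big),\qquad X\sim\nu\text{ independent of }\xi .$$
This field is continuous in $W_2$, and its velocities have $L^p$ norm at most $3$. Its barycenter corresponds to $B$, so it is maximal totally $0$-dissipative.

**The discretization error.** Let $\mu=\operatorname{law}\Xi_{z^0,0}$. The flow is $Y_t=\Xi_{y(t),0}$. By induction, the scheme is
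$$X^0=Y_0,\qquad X^n=\big((1-z^n_I)\mathbf c_I,\ \tau\xi_{n-1}\big)\quad(n\ge1),$$
with $z^n$ as in (10). By (11), $|X-Y|_\infty\ge3\delta/4$ with probability at least $1/2$. Then (7) gives
$$W_{2,\infty}(\eta^\tau,\eta_\mu)\ge\delta/4=\tfrac14c_0\tau^\theta .$$

**Dependence on the initial law.** Let $\mu'=\operatorname{law}\Xi_{z^{[5m]},0}$. The two initial configurations agree for $i\ge6m$, so $W_2^2(\mu,\mu')\le a\delta^2\le\tau$. The flow from $\mu'$ is $\Xi_{y'(t),0}$, where $y'(t)=\mathbb E\,z^{[5m+P]}$.

For $6m\le i\le(1-a)N$, choose $t\le1$ with $\mathbb EP=i-3m$. Chebyshev's inequality gives $y_i(t)\le\delta/4$ and $y'_i(t)\ge3\delta/4$. These indices carry mass at least $1-2a\ge1/2$. Hence (7) yields $W_{2,\infty}(\eta_{\mu'},\eta_\mu)\ge\delta/6$. ∎

### 4.4 Proof of (b)

Choose $\tau_k=1/N_k\to0$ with $\rho(\tau_k)\le4^{-k}$. Let $B_k$ and $\Xi_k$ be the operator and the initial variable from (a) for the step $\tau_k$. On $H=\bigoplus_{k\ge1}\mathbb R^6$ define
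$$BX=\big(2^{-k}B_k(2^kX_k)\big)_k,\qquad\mu=\operatorname{law}\,(2^{-k}\Xi_k)_k .$$
Define $F$ as before, using the noise $(2^{-k}\xi e_6)_k$.

The operator $B$ is law invariant, dissipative and everywhere defined. It is continuous, being a uniform limit of Lipschitz maps, and is therefore maximal. The velocities of $F$ have $L^p$ norm at most $3\sum_k2^{-k}=3$, and $\mu$ has compact support.

Projection onto the $k$-th block is $1$-Lipschitz. It maps the scheme and the flow to those of the $k$-th example, scaled by $2^{-k}$. Therefore
$$W_{2,\infty}(\eta^{\tau_k},\eta_\mu)\ge c\,2^{-k}\tau_k^\theta\ge c\,2^k\rho(\tau_k)\tau_k^\theta .\qquad∎$$

### 4.5 Proof of (c)

On the line we control relabelling by separating the particles.

**Lemma 5.** Consider a family of laws of triples $(\Lambda,x,v)\in\mathbb Z\times[-R,R]^2$, in which $\Lambda$ has a fixed finitely supported law. Suppose that
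$$\mathbb E[(v-v')(x-x')-(x-x')^2]\le0$$
for every coupling of two of these laws with $\Lambda=\Lambda'$. Then the laws of $(6R\Lambda+x,\,v)$ form a totally $1$-dissipative set.

*Proof.* Put $\hat x=6R\Lambda+x$. The integrand $(v-v')(\hat x-\hat x')-(\hat x-\hat x')^2$ is at most $-8R^2$ when $\Lambda\ne\Lambda'$, and at least $-8R^2$ when $\Lambda=\Lambda'$.

Given any coupling, the two marginals of its restriction to $\{\Lambda\ne\Lambda'\}$ give equal mass to each label. So this part can be replaced by a label-preserving coupling with the same marginals. The replacement does not decrease the integral. ∎

**First example.** With the notation of Section 4.1, take
$$\Lambda=I,\qquad x=z_I+\sigma\tau\xi,\qquad v=(A_\sigma z)_I-\sigma\xi,$$
and let $R$ bound $|x|$ and $|v|$ over all $z\in\mathcal K$ and $\sigma\in\{0,1\}$. If $I=I'$, both signs are centered given $I$. Hence (9) gives
$$\mathbb E(v-v')(x-x')=\langle u-u',z-z'\rangle-\tau\,\mathbb E(\sigma\xi-\sigma'\xi')^2\le0,$$
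and Lemma 5 applies.

Let $F$ consist of the laws of $(6RI+x,\,v+\xi_0)$. In each of these laws, $v$ is a function of the position. So $\operatorname{bar}F$ is the totally $1$-dissipative set given by Lemma 5.

Starting from $6RI+z^0_I$, the chain $X^n=6RI+z^n_I+\tau\xi_{n-1}$ is a stochastic Euler scheme for $F$. By uniqueness in (B), the flow of any maximal extension is $6RI+y_I(t)$. Since $\tau=o(\delta)$, estimates (11) and (7) give an error of at least $c\tau^\theta$.

**Second example.** Now redefine
$$m=\lfloor N^{1/3}/2\rfloor,\qquad z_i^{[k]}=(i-k)_+/N,\qquad Sz=(0,z_1,\dots,z_{N-1}),$$
$$A_1=N(S-\mathrm{Id}),\qquad A_0=\frac Nm(S^m-\mathrm{Id}),$$
and let $\mathcal K$ again be the convex hull of the $z^{[k]}$. Both operators are dissipative, and
$$(A_1z^{[k]})_i=-\min\{1,(i-k)_+\},\qquad(A_0z^{[k]})_i=-\min\{1,(i-k)_+/m\}.$$
Thus, for $z\in\mathcal K$, the sequences $z$ and $-A_\sigma z$ are nondecreasing with values in $[0,1]$, and $\|A_1z-A_0z\|_1\le m/N$.

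For $z,z'\in\mathcal K$ let $s=\|z-z'\|_\infty$. The sequence $z-z'$, extended by zero at $i=0$, has increments at most $1/N$ in absolute value. So at least $sN/2$ of its entries have absolute value at least $s/2$, and $\|z-z'\|_2^2\ge s^3/8$. Consequently
$$\langle A_1z-A_0z',z-z'\rangle-\|z-z'\|_2^2\le\frac{sm}N-\frac{s^3}8\le2\Big(\frac mN\Big)^{3/2}\le\tau . \tag{13}$$

Let $\Lambda$ be an independent fair variable in $\{0,1\}$, and set
$$(x,v)=\begin{cases}(z_I,\ (A_\sigma z)_I),&\Lambda=0,\\ (\sigma\tau\xi,\ -\sigma\xi),&\Lambda=1.\end{cases}$$
Consider a coupling with $\Lambda=\Lambda'$. Given $\Lambda=0$, the cross terms in the integrand of Lemma 5 are products of a nondecreasing function of $I$ and a nondecreasing function of $I'$. By the rearrangement inequality, the conditional expectation is largest when $I=I'$. By (13) and the dissipativity of $A_0$ and $A_1$, it is at most $\tau|\sigma-\sigma'|$.

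Given $\Lambda=1$, the conditional expectation is at most $-\tau|\sigma-\sigma'|$. So Lemma 5 applies with $R=1$.

Let $F$ consist of the laws of $(6\Lambda+x,\,v+\Lambda\xi_0)$. As before, its barycenter is the set given by Lemma 5. Start from $(z,\sigma)=(z^{[0]},0)$. The initial law is supported in $[0,6]$, and the velocities are bounded by $2$.

On $\{\Lambda=1\}$ the scheme is $6+\tau\xi_{n-1}$ for $n\ge1$. On $\{\Lambda=0\}$ it is $z_I^n$, with $z^n$ given by (10) for the new operators. In particular $z^n_n=z^1_1\le1/N$.

On $\{\Lambda=0\}$ the flow is $y_I(t)$, where $y(t)=\mathbb E\,z^{[mP]}$ and $P\sim\operatorname{Poisson}(Nt/m)$. For large $N$ and $N/2\le n\le N$, the central limit theorem gives
$$y_n(n\tau)=\frac mN\,\mathbb E\Big(\frac nm-P\Big)_+\ge\frac{\sqrt{nm}}{4N}\ge c'N^{-1/3}.$$
Thus particles of total mass at least $1/4$ have an error of at least $c'N^{-1/3}-1/N$ at some time. By (7), the $W_{2,\infty}$ error is at least $c\tau^{1/3}$. ∎

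In both examples, the noiseless schemes with $\sigma=0$ and smaller steps remain in $\mathcal K$. Each example therefore belongs to a sequence to which Theorem 1(b) applies.
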